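# A short proof of the Bakuradze–Priddy transfer formula, with closed-form coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakuradze and Priddy expressed the transferred Chern classes of a cyclic cover of prime degree in terms of the Chern classes of the transferred bundle, in any complex oriented cohomology theory. Their proof uses a stable splitting of a sphere bundle, and their coefficients come from a recursion. We obtain the formula by comparing two cohomology theories on one free orbit. A telescoping sum then gives all the coefficients in closed form.

## 1. Results

Let $p$ be a prime, let $X=\mathbf{CP}^\infty$, and let $\xi$ be its canonical line bundle. The group $\pi=\mathbf Z/p$ permutes the factors of $X^p$ cyclically. Let $\operatorname{Tr}$ be the transfer of the cover
$$\rho:\ X^p\simeq E\pi\times X^p\longrightarrow X^p_{h\pi}=E\pi\times_\pi X^p .$$
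Let $c_1,\dots,c_p$ be the Chern classes of the transferred bundle $V=E\pi\times_\pi\xi^{\times p}$.

Let $E$ be a complex oriented theory with formal group law $F$. All power series rings are graded. We use the following notation.

- $R=E^*(B\pi)$, with augmentation $\varepsilon:R\to E^*$ and $\tilde R=\ker\varepsilon$.
- $z=c_1(\theta)\in\tilde R$, where $\theta$ is the line bundle of a faithful character of $\pi$.
- $A=E^*(X^p_{h\pi})$. It is an $R$-algebra through the projection to $B\pi$.
- $E^*(X^p)=E^*[[x_1,\dots,x_p]]$, and $\sigma_k$ is the $k$-th elementary symmetric function. Thus $\rho^*c_k=\sigma_k$, and $\rho^*$ acts on $R$ as $\varepsilon$.
- For $0<k<p$, $\omega_k$ is a sum of $\frac1p\binom pk$ monomials of $\sigma_k$, one from each $\pi$-orbit.

To state the coefficients, regard $x,y,z$ as indeterminates of degrees $2,2p,2$, and put
$$s_k=\sigma_k\bigl(x,\ x+_Fz,\ \dots,\ x+_F[p-1](z)\bigr),\qquad U=y+x^p-s_p .$$
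Write $[x^j]$ for the coefficient of $x^j$, and define
$$\lambda:E^*[[z,x,y]]\to E^*[[z,y]],\qquad \lambda(f)=\sum_{n\ge0}[x^{pn}]\,(fU^n).$$
Since $U\equiv y \pmod z$, the sum converges $(y,z)$-adically, and
$$\lambda(1)\equiv1,\qquad \lambda(x^k)\equiv0\quad(0<k<p)\pmod z. \tag{1}$$
In particular $\lambda(1)$ is a unit.

**Theorem A.** *For every prime $p$, every complex oriented $E$ and $0<k<p$, there are unique elements $\delta_i^{(k)}\in\tilde R$ such that*
$$\operatorname{Tr}(\omega_k)=c_k+\sum_{i\ge0}\delta_i^{(k)}c_p^{\,i}. \tag{2}$$
*As power series in $z=c_1(\theta)$, they are given by*
$$\sum_{i\ge0}\delta_i^{(k)}y^i=-\frac{\lambda(s_k)}{\lambda(1)}. \tag{3}$$

**Theorem B.** *Let $E=MU$.*

(a) *The annihilator of $z$ in $A$ is the image of $\operatorname{Tr}$.*

(b) *Multiplication by $c_p$ is injective on $A$.*

(c) $\ker\rho^*=\tilde R[[c_p]]$.

(d) *For $p=2$,*
$$A\cong MU^*[[z,c_1,c_2]]/(c_1^*-c_1,\ c_2^*-c_2)\cong R[[w,c_2]]/(zw).$$
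*Here $w=\operatorname{Tr}(x_1)$, and $c_j^*$ is the universal series in $z,c_1,c_2$ expressing $c_j(V\otimes\theta)$.*

*Parts (b) and (c) hold for every complex oriented $E$.*

### Previous work

Formula (2), with recursively constructed coefficients, is Theorem 3.1 of Bakuradze and Priddy [BP1]. Theorem B for $MU$ is their Theorem 3.2. Their proof is the only one I know for general $E$. It has four stages:

1. compute the cohomology of the sphere bundle $S(V)$ at every prime by a spectral sequence;
2. construct a stable splitting of $S(V)$;
3. iterate the Gysin sequence to obtain existence of the coefficients;
4. turn the relation $V\otimes\theta\cong V$ into $p-1$ coupled power series equations, and solve them recursively.

For Morava K-theory they give a second algorithm [BP1, §5]. It takes existence from their Theorem 3.1, restricts to the diagonal, and solves a linear system for the coefficients of $x^{pn}$. I borrow from it the idea of examining these coefficients on the diagonal. Their later paper [BP2] treats bundles of higher rank in Morava K-theory.

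Additive descriptions of the cohomology of extended powers go back to Nakaoka [N]. See Hunton [H1] and Hopkins–Kuhn–Ravenel [HKR] for Morava K-theory, and Hunton [H2] for $MU$, $BP$ and Landweber exact theories. Vistoli [V] treats the integral cohomology and Chow ring of $B(\pi\wr\mathbf C^\times)$ for odd $p$. The lemma in §2 is a statement of this familiar kind. None of these results is used below.

### What is new

The contributions are the proof and the closed formula (3). Stages 1–3 are replaced by Dold's proof of the Leray–Hirsch theorem [D], with transfers allowed among the generators (§2). Stage 4 is replaced by a telescoping sum (§3). These two sections prove Theorem A for all primes at once. Theorem B follows in §4, and the analogue for symmetric covers in §5.

### Standard facts used

Besides Milnor's $\lim^1$ sequence [M], we use only the following facts, which are also background in [BP1].

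**(T)** The transfer of a finite cover is stable, so it is defined for pairs and commutes with coboundaries. It is natural for pullbacks, is the sum over the sheets for a trivial cover, and satisfies Frobenius reciprocity, $\operatorname{Tr}(b\cdot\rho^*a)=\operatorname{Tr}(b)\,a$ [A2, Ch. 4]. In particular $\rho^*\operatorname{Tr}(b)=\sum_{g\in\pi}gb$.

**(O)** A complex oriented theory has Chern classes, satisfies $E^*(Z\times\mathbf{CP}^m)=E^*(Z)[x]/(x^{m+1})$, and receives an orientation-preserving ring map from $MU$ [A1, Part II].

**(Q)** $MU^*(B\pi)=MU^*[[z]]/([p](z))$, and the transfer of $1$ along $E\pi\to B\pi$ is $\tau=[p](z)/z$ [L], [Q, §4].

## 2. Existence and uniqueness

Since $p$ is prime, a monomial in $x_1,\dots,x_p$ either is a power of $\sigma_p$ or lies in a free $\pi$-orbit. Choose a set $M$ of representatives of the free orbits. We may arrange that $\sigma_pM\subset M$, by first choosing the representatives not divisible by $\sigma_p$. Then
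$$\text{the list }\ \sigma_p^{\,i}\ (i\ge0),\quad g\mu\ (g\in\pi,\ \mu\in M)\ \text{ contains each monomial exactly once.} \tag{4}$$

**Lemma.** *Every element of $A$ has a unique expression*
$$f(c_p)+\operatorname{Tr}(b),\qquad f\in R[[y]],\quad b=\sum_{\mu\in M}b_\mu\mu,\quad b_\mu\in E^*.$$
*The infinite sums make sense because $A=\lim_m E^*\bigl((\mathbf{CP}^m)^p_{h\pi}\bigr)$ and they are finite for each $m$.*

*Proof.* Fix $m$, let $X_m=\mathbf{CP}^m$, and let $M_m\subset M$ consist of the monomials with all exponents at most $m$. For a free $\pi$-CW complex $Y$ define, with the evident degree shifts,
$$\Phi_Y:\ \bigoplus_{i=0}^mE^*(Y/\pi)\ \oplus\bigoplus_{\mu\in M_m}E^*(Y)\longrightarrow E^*(Y\times_\pi X_m^p),$$
$$(a_i,b_\mu)\longmapsto\sum_i a_ic_p^{\,i}+\sum_\mu\operatorname{Tr}(b_\mu\times\mu).$$
Here $c_p$ is the top Chern class of $Y\times_\pi\xi^{\times p}$, and $\operatorname{Tr}$ is the transfer from $Y\times X_m^p$. The same formula applies to pairs. By (T), $\Phi$ is a natural transformation of additive cohomology theories on free $\pi$-CW pairs.

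For $Y=\pi$ the cover is trivial and the target is $E^*(X_m^p)$. An element $b_\mu\in E^*(\pi)$ is a family $(b_{\mu,g})_{g\in\pi}$ in $E^*$, and the map is
$$(a_i,b_{\mu,g})\longmapsto\sum_i a_i\sigma_p^{\,i}+\sum_{\mu,g}b_{\mu,g}\,g\mu .$$
This is an isomorphism by (4) and (O). Hence $\Phi$ is an isomorphism on disjoint unions of the pairs $\pi\times(D^n,S^{n-1})$. It is then an isomorphism on the skeleta of any $Y$ by the five lemma, and on $Y$ by Milnor's sequence. Taking $Y=E\pi$ gives
$$E^*\bigl((X_m)^p_{h\pi}\bigr)\cong\bigoplus_{i=0}^mR\ \oplus\bigoplus_{\mu\in M_m}E^*,$$
with generators $c_p^{\,i}$ and $\operatorname{Tr}(\mu)$.

The remaining generators vanish over $X_m$. If $\mu\notin M_m$, then $\mu$ is already zero on $X_m^p$. Orthogonal projection $\mathbf C^{m+1}\to\xi$ is a nowhere zero section of $\xi^{\oplus(m+1)}$ over $X_m$. Using it in each factor gives a nowhere zero section of $V^{\oplus(m+1)}$, so $c_p^{m+1}=0$ over $X_m$.

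Restriction from $m+1$ to $m$ is therefore a coordinate projection. So $\lim^1$ vanishes, and $A$ is the inverse limit, which is the asserted product. ∎

Restriction to $X^p$ is given by
$$\rho^*\bigl(f(c_p)+\operatorname{Tr}b\bigr)=(\varepsilon f)(\sigma_p)+\sum_{\mu,g}b_\mu\,g\mu .$$
By (4), this vanishes exactly when $\varepsilon f=0$ and $b=0$. Thus
$$\tilde R[[y]]\longrightarrow\ker\rho^*,\quad f\longmapsto f(c_p),\qquad\text{is bijective.} \tag{5}$$
Since $\rho^*(\operatorname{Tr}\omega_k-c_k)=\sum_g g\omega_k-\sigma_k=0$, this proves (2), with unique coefficients.

## 3. The closed formula

Formulas (2) and (3) are carried along any ring map $MU\to E$, so we may assume $E=MU$. Write $\delta(y)=\sum_i\delta_i^{(k)}y^i$.

Restrict (2) along the diagonal $B\pi\times X\to X^p_{h\pi}$. The bundle $V$ becomes $\xi$ tensored with the regular representation, that is, $\bigoplus_{j=0}^{p-1}\xi\otimes\theta^j$. So each $c_j$ becomes $s_j$. The cover becomes $E\pi\times X\to B\pi\times X$, and $\omega_k$ becomes $\frac1p\binom pkx^k$. By (T),
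$$\delta(s_p)=\tfrac1p\tbinom pk\,\tau x^k-s_k\qquad\text{in }R[[x]]. \tag{6}$$

The map $\lambda$ kills every multiple of $s_p-y=x^p-U$. Indeed, put $t_n=[x^{p(n-1)}](fU^n)$. Then $t_0=0$ and $t_n\to0$, so
$$\lambda\bigl((x^p-U)f\bigr)=\sum_{n\ge0}(t_n-t_{n+1})=0 .$$
Also $\lambda$ is $MU^*[[z,y]]$-linear, so by (Q) it descends to an $R[[y]]$-linear map $R[[x,y]]\to R[[y]]$.

Apply $\lambda$ to (6). The difference $\delta(s_p)-\delta(y)$ is a multiple of $s_p-y$, so the left side gives $\delta(y)\lambda(1)$. On the right, $\tau\lambda(x^k)=0$ by (1), because $\tau z=0$. Hence
$$\delta(y)\,\lambda(1)=-\lambda(s_k).$$
This proves Theorem A. ∎

The map $\lambda$ is the expansion of the formal residue $\operatorname{Res}\,x^{p-1}f\,dx/(s_p-y)$. So (3) is a variant of Lagrange inversion that requires no division by $z$ or $p$.

**Example 1.** In integral cohomology $pz=0$. We have $s_k=\binom pkx^k$ for $k<p-1$, and $s_{p-1}=px^{p-1}-z^{p-1}$. By (1), $p\lambda(x^k)=0$ for $0<k<p$. So (3) gives
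$$\operatorname{Tr}\omega_k=c_k\quad(k<p-1),\qquad \operatorname{Tr}\omega_{p-1}=c_{p-1}+z^{p-1}.$$

**Example 2.** Let $E=MU$, $p=2$ and $F(x,z)=\sum a_{j,l}x^jz^l$. Modulo $z^2$ we have $2z\equiv0$ and $s_1\equiv2x+z\sum_ja_{j,1}x^j$. So (3) gives $\delta_i^{(1)}\equiv-a_{2i,1}\,z\pmod{z^2}$ for all $i\ge0$.

## 4. Proof of Theorem B

**(a)** Frobenius reciprocity gives $z\cdot\operatorname{im}\operatorname{Tr}=0$. Conversely, suppose $z$ kills $f(c_p)+\operatorname{Tr}b$. Then $zf=0$ by the Lemma. By (Q), the annihilator of $z$ in $R$ is $\tau R$, so $f=\tau h$ for some $h\in R[[y]]$. Therefore
$$f(c_p)=\operatorname{Tr}(1)\,h(c_p)=\operatorname{Tr}\bigl(\rho^*h(c_p)\bigr).$$

**(b)** In the coordinates of the Lemma, multiplication by $c_p$ is $(f,b)\mapsto(yf,\sigma_pb)$, which is injective.

**(c)** This is (5).

**(d)** The bundles $\theta$ and $V$ define a ring map
$$\psi:\ S=MU^*(BU(1)\times BU(2))=MU^*[[z,c_1,c_2]]\longrightarrow A .$$

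*Claim. Suppose $t\in S$ has degree $2$, $t\equiv c_1 \pmod{(z,c_2)}$ and $\psi(zt)=0$. Then $\psi$ induces an isomorphism $D=S/([2](z),zt)\to A$.*

Changing variables gives $S=MU^*[[z,t,c_2]]$, so $D=R[[t,c_2]]/(zt)$. The ideal $zD=\tilde R[[c_2]]$ maps isomorphically onto $\ker\rho^*$ by (5). The quotient $D/zD=MU^*[[c_1,c_2]]$ maps under $\rho^*\psi$ isomorphically onto the symmetric series in $x_1,x_2$. These form all of $\operatorname{im}\rho^*$, since that image consists of $\pi$-invariant series. The five lemma proves the claim.

For the second presentation, take $t=c_1+\sum_i\delta_i^{(1)}c_2^{\,i}$, with coefficients lifted to $zMU^*[[z]]$. It maps to $\operatorname{Tr}(x_1)$ by Theorem A, so the claim applies.

For the first presentation, write formally $c_1=u_1+u_2$ and $c_2=u_1u_2$, and put
$$r_j=c_j^*-c_j=\sigma_j(u_1+_Fz,\ u_2+_Fz)-c_j\in zS .$$
Both $r_j$ lie in $\ker\psi$, because $(v_1,v_2)\mapsto(v_1,-v_2)$ gives $V\otimes\theta\cong V$. Setting $u_2=0$ shows that $r_2/z\equiv c_1+_Fz\pmod{c_2}$. The claim applies to $t=r_2/z$, so $\psi$ is onto with kernel $([2](z),r_2)$.

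It remains to show $[2](z)\in(r_1,r_2)$. Write $u_1+_Fu_2=d(c_1,c_2)$. The ideal $(r_1,r_2)$ contains
$$d(c_1^*,c_2^*)-d(c_1,c_2)=\bigl(d+_F[2](z)\bigr)-d,$$
which is a unit multiple of $[2](z)$. ∎

## 5. Symmetric covers

The analogue for $\Sigma_p$ follows by one more transfer. Here we also use transitivity of the transfer and the double coset formula [A2, Ch. 4].

Let $E$ be $p$-local. Put $R'=E^*(B\Sigma_p)$, with augmentation ideal $I$, and $A'=E^*(X^p_{h\Sigma_p})$. The bundle $V$ and its Chern classes extend to $X^p_{h\Sigma_p}$. For $0<k<p$, let $\tilde c_k\in A'$ be the transfer of $x_1\cdots x_k$ from $X^p$.

**Corollary.** *Each $\delta_i^{(k)}$ is the restriction of a unique $d_i^{(k)}\in I$, and*
$$\tilde c_k=k!\,(p-k)!\,\Bigl(c_k+\sum_{i\ge0}d_i^{(k)}c_p^{\,i}\Bigr).$$
*Moreover, $A'$ is the quotient of $R'[[\tilde c_1,\dots,\tilde c_{p-1},c_p]]$ by the closed ideal generated by the $I\tilde c_k$.*

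For $E=BP$ this is [BP1, Theorem 4.6], written over the base ring $BP^*(B\Sigma_p)$.

*Proof.* Let $q$ denote both the cover $B\pi\to B\Sigma_p$ and its pullback $X^p_{h\pi}\to X^p_{h\Sigma_p}$. The class $u=\operatorname{Tr}_q(1)\in R'$ has augmentation $(p-1)!$, so it is a unit. Hence $r=u^{-1}\operatorname{Tr}_q$ is a natural left inverse of $q^*$. It is $A'$-linear and carries $\tilde R$ into $I$. As a natural retract of $A$, the ring $A'$ is also an inverse limit over the $X_m$.

Frobenius reciprocity gives $u\tilde c_k=(p-1)!\,\tilde c_k$. Therefore
$$r(\operatorname{Tr}\omega_k)=u^{-1}\tfrac1p\tbinom pk\,\tilde c_k=\frac{\tilde c_k}{k!\,(p-k)!}.$$
Applying $r$ to (2) gives the formula, with $d_i^{(k)}=r(\delta_i^{(k)})$. The double coset formula gives $q^*\tilde c_k=k!\,(p-k)!\operatorname{Tr}\omega_k$. So $q^*d_i^{(k)}=\delta_i^{(k)}$ by uniqueness in Theorem A. This determines $d_i^{(k)}$, since $q^*$ is injective.

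By Frobenius reciprocity, $I\tilde c_k=0$ and $\tilde c_k$ is nilpotent over each $X_m$. So the stated quotient maps to $A'$. Additively it is
$$I[[c_p]]\oplus E^*[[\tilde c_1,\dots,\tilde c_{p-1},c_p]].$$
By (5) and $rq^*=\mathrm{id}$, the first summand maps isomorphically onto the kernel of $A'\to E^*(X^p)$. Since $\tilde c_k$ restricts to $k!\,(p-k)!\,\sigma_k$, the second maps isomorphically onto the symmetric series, which form the image. ∎
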